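\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Row}{\operatorname{Row}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bits}{\{0,1\}}

\title{Complexity Measures on $q$-Analogs:\\ Constant Degree, Polynomial Query Complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Boolean cube and on the symmetric group, the query complexity of a Boolean function is at most polynomial in its degree. Dafni, Filmus, Lifshitz, Lindzey and Vinyals asked whether the same is true for $q$-analogs. We show that on the bilinear scheme and on the general linear group it is false, and that neither randomness, nor quantum queries, nor polylogarithmic factors can repair it. Over every finite field there is a Boolean function of degree~$3$ on $n\times n$ matrices which requires $n^{\Omega(1)}$ matrix--vector queries, even for quantum algorithms with bounded error. Another function of degree~$3$ has certificate complexity $\Omega(\sqrt n)$. If the order of the field is not prime, then degree~$2$ suffices for both results.

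This separates these domains from the Grassmann scheme, where a recent structure theorem of Filmus and Ihringer implies that a Boolean function of constant degree can be evaluated from $O(\log n)$ random samples.
\end{abstract}

\section{Introduction} \label{sec:intro}

Low degree Boolean functions on $\bits^n$ are easy to compute: degree, certificate complexity, and deterministic, randomized and quantum query complexity are all within a polynomial of one another~\cite{NS,BBCMW,BdW}. Dafni, Filmus, Lifshitz, Lindzey and Vinyals~\cite{DFLLV} carried this theory over to the symmetric group, to perfect matchings, and to balanced multislices.

What happens when sets are replaced by vector spaces? This question is raised in~\cite{DFLLV} for three domains: the Grassmann scheme, the \emph{bilinear scheme} $\FF_q^{n\times n}$, and the general linear group $\GL_n(q)$.

On the bilinear scheme, a function $f$ has degree at most $d$ if it satisfies the following equivalent conditions:
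\begin{enumerate}
\item $f(A)$ is a linear combination of functions which depend only on $Av_1,\dots,Av_d$, for some vectors $v_1,\dots,v_d$.
\item The Fourier transform of $f$ is supported on matrices of rank at most $d$.
\end{enumerate}
The matching queries are ``$Av={}$?'' and ``$u^\top A={}$?'', each of which is answered by an entire vector. This is the \emph{matrix--vector} model~\cite{SWYZ,CHL}. A decision tree of depth $d$ computes a function of degree at most $d$, and every function can be computed using $n$ queries. At issue is whether low degree implies low query complexity.

Much has been learned recently about the Grassmann scheme. It had been conjectured that Boolean functions of constant degree on this domain behave like decision trees of constant depth~\cite{FI19,DDIM}. Filmus, Li and Minzer~\cite{FLM} refuted this using a function of degree $2$, a sum of $n$ disjoint events of the form $p_i\in L\subseteq H_i$, where $L$ is the input subspace. Filmus and Ihringer~\cite[Theorem 1.6]{FI26} then showed that when the dimension and codimension of $L$ are large, every Boolean function of constant degree is an integer combination of $n^{O(1)}$ events of the form $P\subseteq L\subseteq H$.

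These results suggest that the classical theory is only slightly wrong. A random vector of $L$ and a random vector of $L^\perp$ refute a false event $P\subseteq L\subseteq H$ with probability at least $1/2$. Hence by the Filmus--Ihringer theorem, $O(\log n)$ such samples determine the value of the function with high probability. When $L$ is the graph of a matrix $A$, the samples are just random matrix--vector queries. One might therefore expect degree to control query complexity on all $q$-analogs, provided that we allow randomness and logarithmic factors. Our main theorem shows that it does not. (Throughout, $q$ is an arbitrary fixed prime power, and hidden constants can depend on it.)

\begin{theorem} \label{thm:main}
For every $n$ there is a function $f\colon\FF_q^{n\times n}\to\bits$ of degree at most $3$ whose bounded-error quantum query complexity is $\Omega(n^{1/168})$.
\end{theorem}

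The same bound follows for randomized and deterministic algorithms. We have not tried to optimize the exponent. The function is total, and its $1$-inputs have unambiguous certificates consisting of three queries. Thus the bound on query complexity in terms of unambiguous certificates, which goes back to Yannakakis~\cite{Yan}, has no $q$-analog either. Another consequence is that the polynomial method, which yields optimal quantum lower bounds for several problems in this model~\cite{CHL,ACF}, can be off by a factor of $n^{\Omega(1)}$ on a total function of constant degree.

\paragraph{Certificates} The application of complexity measures to intersecting families in~\cite{DFLLV} rests on bounding certificate complexity in terms of degree. This bound fails as well.

\begin{theorem} \label{thm:cert}
For every $n$ there is a function $f\colon\FF_q^{n\times n}\to\bits$ of degree at most $3$ whose certificate complexity is $\Omega(\sqrt n)$.
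\end{theorem}

\paragraph{Degree 2 functions} Over extension fields we can lower the degree. For deterministic algorithms we can do so over every field, using a matrix version of the example of~\cite{FLM}.

\begin{theorem} \label{thm:deg2}
If $q$ is not prime, then Theorems~\ref{thm:main} and~\ref{thm:cert} hold with degree at most $2$. For every $q$, some Boolean function of degree at most $2$ on $\FF_q^{n\times n}$ has decision tree complexity at least $n-\log_q n$.
\end{theorem}

\paragraph{The general linear group} On $\GL_n(q)$ it is natural to allow queries to the inverse of the input. They make no difference.

\begin{theorem} \label{thm:gl}
Theorems~\ref{thm:main}--\ref{thm:deg2} hold on $\GL_n(q)$, with $n$ replaced by $\lfloor n/2\rfloor$ in the lower bounds, even if both the input and its inverse can be queried.
\end{theorem}

\paragraph{Techniques} In the classical setting, conflicting certificates disagree on a common query. For matrices, the answers $Av$ and $u^\top A$ can conflict through the single number $u^\top Av$. We exploit this as follows. We declare some columns to be \emph{valid}. Our function equals $1$ if some valid column points to a pair of row queries whose answers prove that all other columns are invalid. At most one column can do so, and this makes the degree small.

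The difficulty is hiding the valid column, since a single query touches all columns at once. We arrange that the decisive row queries exist only because of a coincidence that all columns share, and that without this coincidence, no small set of row queries rules out many columns. A query $Av$ adds up many columns, and could reveal the coincidence in one step. To prevent this we fill a sparse set of positions with noise, chosen so that a low rank matrix which vanishes on it is concentrated on few rows and columns.

Several ingredients are borrowed. Storing a pointer to a proof inside the input is in the spirit of pointer functions~\cite{GPW} and cheat sheets~\cite{ABK}. Subspace designs were introduced by Guruswami and Xing~\cite{GX}, and our choice of noisy positions is a simple form of the minrank bound for random graphs~\cite{GRW}. The quantum analysis builds on the hybrid method~\cite{BBBV}, and on Zhandry's Fourier oracle~\cite{Zha19} and small-range distributions~\cite{Zha12}. We prove all versions that we need.

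\paragraph{Paper organization} Section~\ref{sec:setup} contains the definitions, and the template shared by our two main constructions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, Theorem~\ref{thm:cert} in Section~\ref{sec:cert}, Theorem~\ref{thm:deg2} in Section~\ref{sec:deg2}, and Theorem~\ref{thm:gl} in Section~\ref{sec:gl}. Section~\ref{sec:open} lists some open questions.

\paragraph{Guide to the reader} Section~\ref{sec:cert} depends only on Section~\ref{sec:setup} and involves no quantum computation. It can serve as a warm-up for Section~\ref{sec:main}.

\section{Basic setup} \label{sec:setup}

We write $\FF=\FF_q$, and denote the standard basis vectors by $e_j$. The row space and column space of a matrix $B$ are $\Row(B)$ and $\Col(B)$. Orthogonality refers to the form $u\cdot a=\sum_i u_ia_i$.

We will construct functions on rectangular matrices $\FF^{M\times N}$. For $n\ge M,N$, such a function becomes a function on $\FF^{n\times n}$ by ignoring the extra rows and columns. This does not increase the degree, and does not decrease any of the other measures defined below.

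\subsection{Complexity measures} \label{sec:measures}

\paragraph{Degree} Fix a nontrivial additive character $\chi$ of $\FF$, and let $\chi_B(A)=\chi(\sum_{i,j}B_{ij}A_{ij})$. The \emph{degree} of $f=\sum_B\hat f(B)\chi_B$ is the maximum rank of a matrix $B$ with $\hat f(B)\ne0$. Since $\chi_{uv^\top}(A)=\chi(u^\top Av)$, any function of $Av$, and any function of $u^\top A$, has degree at most $1$. Degree is subadditive under products, and so a decision tree of depth $d$ computes a function of degree at most $d$.

\paragraph{Queries} A \emph{column query} returns $Av$, and a \emph{row query} returns $u^\top A$, for a vector of our choice. We denote decision tree complexity by $D(f)$.

\subparagraph{Note} In the framework of~\cite{DFLLV}, any partition of the domain into basic events could serve as a query. Here the basic events are ``$Av=w$'' and ``$u^\top A=b$'', with $u,v\neq0$. Two events of the first kind intersect unless their vectors $v$ are proportional, and similarly for the second kind. Hence every such partition is resolved by one column query and one row query, and our lower bounds hold for every choice of queries in that framework.

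\paragraph{Certificate complexity} A \emph{certificate} for $A$ is a pair of subspaces $U\le\FF^M$ and $V\le\FF^N$ such that $f(A')=f(A)$ whenever $u^\top A'=u^\top A$ for all $u\in U$ and $A'v=Av$ for all $v\in V$. Its size is $\dim U+\dim V$. The \emph{certificate complexity} $C(f)$ is the least $t$ such that every input has a certificate of size at most $t$.

\paragraph{Quantum query complexity} The oracle acts by $O_A|u,v\rangle=\chi(u^\top Av)|u,v\rangle$. Up to Fourier transforms on one register, this is both the unitary column query and the unitary row query~\cite[Section 3]{CHL}. A $T$-query algorithm starts at a fixed state $\Psi_0$, passes through the states $\Psi_t(A)=U_tO_A\Psi_{t-1}(A)$ for fixed unitaries $U_1,\dots,U_T$, and ends with a measurement. We let $Q(f)$ be the least number of queries needed to compute $f$ with error at most $1/3$.

By induction on $t$,
\[
 \Psi_t(A)=\sum_{\rank B\le t}\chi_B(A)\,\psi_t(B)
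\]
for some vectors $\psi_t(B)$. In particular, the acceptance probability has degree at most $2T$. By Parseval's identity, $\pi_t(B)=\|\psi_t(B)\|^2$ is a probability distribution, which we call the \emph{Fourier distribution} at time $t$.

We will often split the rows of the input into two blocks, $Z$ and $A$. The oracle is then the product of an oracle for $Z$ and an oracle for $A$. Fixing $Z$ gives a $T$-query algorithm on $A$, whose Fourier distributions we denote by $\pi_t^Z$.

\begin{lemma} \label{lem:sample}
We can sample from $\pi_t^Z$ using $t$ queries to $Z$ and none to $A$.
\end{lemma}
\begin{proof}
Add a register holding a matrix, initially zero, and replace $O_A$ by the unitary $|B\rangle|u,v\rangle\mapsto|B+uv^\top\rangle|u,v\rangle$. By induction, the state after $t$ steps is $\sum_B|B\rangle\psi_t(B)$. Measure the new register.
\end{proof}

\subsection{Functions defined by tests} \label{sec:tests}

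Suppose that for each position $j\in[N]$, some vectors in $\FF^M$ are declared \emph{valid}. A \emph{test} consists of two vectors $x,y\in\FF^M$ together with sets $\Phi_1,\dots,\Phi_N\subseteq\FF^2$. It \emph{refutes} a column $a$ in position $j$ if $(x\cdot a,y\cdot a)\in\Phi_j$. A test is \emph{sound} if it never refutes a valid column.

A \emph{test system} specifies the valid columns, and assigns to each column in each position a sound test, to which the column \emph{points}. Let $E_i$ be the event that column $i$ of $A$ is valid, and the test to which it points refutes all other columns of $A$. The \emph{function of the system} is the indicator of $E_1\cup\dots\cup E_N$.

\begin{lemma} \label{lem:degree}
The function of a test system has degree at most $3$.
\end{lemma}
\begin{proof}
If $E_i$ holds, then by soundness $i$ is the only valid column. Hence the events are disjoint, and the function is the sum of their indicators. We can decide $E_i$ by asking for $Ae_i$, and then for $x^\top A$ and $y^\top A$, where $x,y$ belong to the test to which $Ae_i$ points.
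\end{proof}

\subsection{Subspace designs} \label{sec:designs}

In both constructions, validity requires part of a column to lie in one of many subspaces $W_\theta$. The following standard lemma shows that few row queries can detect membership in only few of them.

\begin{lemma} \label{lem:design}
Suppose that $\ell\ge6T$ and $N\le q^T$. Let each of $W_1,\dots,W_N$ be the span of $\ell$ uniformly random vectors of $\FF^m$, all chosen independently. With probability at least $1-q^{-Tm/3}$, every subspace $U\le\FF^m$ of dimension at most $T$ satisfies $U\cap W_\theta^\perp\ne0$ for at most $2Tm/\ell$ indices $\theta$.
\end{lemma}
\begin{proof}
There are at most $q^{Tm}$ choices for $U$. For each of them, the events $U\cap W_\theta^\perp\neq0$ are independent, and have probability at most $q^{T-\ell}$. Let $\Delta$ be the least integer exceeding $2Tm/\ell$. The failure probability is at most $q^{Tm}(Nq^{T-\ell})^\Delta\le q^{Tm-2\ell\Delta/3}\le q^{-Tm/3}$.
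\end{proof}

\section{Quantum query complexity} \label{sec:main}

In this section we prove Theorem~\ref{thm:main}. Let $T$ be a large enough integer. We construct a test system with $O(T^{168})$ rows and columns whose function cannot be computed using $T$ queries. The parameters are
\[
 \epsilon=T^{-8},\quad r=\ell=T^{11},\quad K=T^{29},\quad w=8r^4K=8T^{73},\quad N=T^{84},\quad m=2w\ell=16N.
\]
Elements of $[K]$ are called \emph{bands}. The set $[N]$ indexes the columns, and also serves as a set of \emph{types}.

\subsection{The function} \label{sec:function}

We start by choosing the noisy positions. Given a matrix $B$ whose rows are partitioned among the bands, we write $B_{\kappa,j}$ for the part of column $j$ which lies in band $\kappa$.

\begin{lemma} \label{lem:mask}
There is a set $\Omega\subseteq[K]\times[N]$ with the following properties:
\begin{enumerate}[(a)]
\item For each band $\kappa$, at most $2\epsilon N$ pairs $(\kappa,j)$ belong to $\Omega$.
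\item If $\rank B\le3T$ and $B_{\kappa,j}=0$ for all $(\kappa,j)\in\Omega$, then there are sets $I\subseteq[K]$ and $J\subseteq[N]$ of size at most $r$ such that $B_{\kappa,j}=0$ whenever $\kappa\notin I$ and $j\notin J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put each pair in $\Omega$ independently with probability $\epsilon$. Property (a) holds with probability $1-o(1)$ by Chernoff's bound.

Suppose that $B$ violates (b). Consider a maximal family of nonzero blocks $B_{\kappa,j}$ lying in distinct bands and in distinct columns. It has more than $r$ members, since otherwise its bands and columns could serve as $I$ and $J$. Take $r$ of them, say in positions $(\kappa_a,j_a)$ for $a\in[r]$, and pick a nonzero entry in each. The rows and columns of these entries form an $r\times r$ matrix $G$ of rank at most $3T$ with nonzero diagonal, such that $G_{ab}=0$ whenever $(\kappa_a,j_b)\in\Omega$.

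Join $a\ne b$ by an edge if $G_{ab}\ne0$ or $G_{ba}\ne0$. An independent set in this graph gives a nonsingular diagonal submatrix, and so has size at most $3T$. By Tur\'an's theorem there are at least $\frac r2(\frac r{3T}-1)$ edges. Counting also the diagonal, $G$ has at least $r^2/(6T)$ nonzero entries.

For a fixed choice of the positions and of $G$, the probability that $\Omega$ avoids all these entries is at most $\exp(-\epsilon r^2/(6T))=\exp(-rT^2/6)$. The number of choices is at most $(KN)^rq^{6Tr}=\exp(O(rT))$. Hence (b) also holds with probability $1-o(1)$.
\end{proof}

Fix such a set $\Omega$, and call its members \emph{masked}. Using Lemma~\ref{lem:design}, fix subspaces $W_1,\dots,W_N\le\FF^m$ of dimension at most $\ell$ such that
\begin{equation} \label{eq:design}
 \dim U\le T\quad\Longrightarrow\quad\#\{\theta:U\cap W_\theta^\perp\ne0\}\le4Tw.
\end{equation}

\paragraph{The input} The rows of the input are split into three blocks $X,Y,P$. Column $j$ consists of:
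\begin{itemize}
\item a \emph{selector} $X_{\kappa,j}\in\FF^N$ for each band $\kappa$;
\item a \emph{payload} $Y_{\kappa,j}\in\FF^m$ for each band $\kappa$;
\item a \emph{slot} $P_{l,j}\in\FF^{m+K}$ for each $l\in[N]$.
\end{itemize}
The number of rows is $KN+Km+N(m+K)=O(T^{168})$.

\paragraph{Valid columns} If $(\kappa,j)$ is not masked and $X_{\kappa,j}=e_\theta$ for some type $\theta$, we let $W_{\kappa,j}=W_\theta$. In all other cases we let $W_{\kappa,j}=0$. Column $j$ is valid if $Y_{\kappa,j}\in W_{\kappa,j}$ for all bands $\kappa$.

\paragraph{Tests} For $u\in\FF^m$, let $s_u\in\FF^N$ be the indicator vector of $\{\theta:u\perp W_\theta\}$. There is a test for each pair $(\kappa,u)\in[K]\times\FF^m$. It refutes column $j$ if both of the following hold:
\begin{enumerate}[(i)]
\item $u\cdot Y_{\kappa,j}=1$;
\item either $(\kappa,j)$ is masked, or $s_u\cdot X_{\kappa,j}=1$.
\end{enumerate}
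This is a test in the sense of Section~\ref{sec:tests}. It is sound, since (ii) implies that $u\perp W_{\kappa,j}$, and then (i) shows that $Y_{\kappa,j}\notin W_{\kappa,j}$.

\paragraph{Pointers} Fix a surjection from $\FF^{m+K}$ onto $[K]\times\FF^m$. Column $j$ points to the image of its slot $P_{j,j}$. The other slots are ignored.

\medskip

Let $f$ be the function of this test system. By Lemma~\ref{lem:degree}, it has degree at most $3$.

\subsection{Hard distributions} \label{sec:distributions}

We use two distributions on the block $X$. In both, we first choose a type $\theta(\kappa,j)$ for every pair $(\kappa,j)$. We then set $X_{\kappa,j}=e_{\theta(\kappa,j)}$ if the pair is not masked, and choose $X_{\kappa,j}$ uniformly and independently if it is masked.

In the \emph{null} distribution, all types are independent and uniform. In the \emph{planted} distribution, we choose a uniform band $\kappa^*$ and a list $\theta_1,\dots,\theta_w$ of independent uniform types. Each $\theta(\kappa^*,j)$ is an independent uniformly chosen entry of this list, and the other bands are as in the null distribution.

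We now define three distributions on inputs. In all of them $X$ is planted, and $i\in[N]$ is a uniform index chosen independently of $X$.
\begin{description}
\item[$\cD_0$:] $Y$ and $P$ are uniform.
\item[$\cD_1$:] As $\cD_0$, except that $Y_{\kappa,i}$ is uniform in $W_{\kappa,i}$ for every $\kappa$. Thus column $i$ is valid.
\item[$\cD_2$:] As $\cD_1$, except that $P_{i,i}$ is a fixed encoding of $(\kappa^*,u^*)$. Here $u^*$ is the lexicographically first vector which is orthogonal to $W_{\theta_1},\dots,W_{\theta_w}$ and satisfies $u^*\cdot Y_{\kappa^*,j}=1$ for all $j\ne i$. If there is no such vector, then $u^*=0$.
\end{description}

\begin{lemma} \label{lem:values}
With probability $1-o(1)$, we have $f=0$ under $\cD_1$ and $f=1$ under $\cD_2$.
\end{lemma}
\begin{proof}
Under $\cD_1$, the test to which a column $l$ points is independent of $i$ and $Y$. It therefore satisfies (i) for all $j\notin\{i,l\}$ with probability at most $q^{2-N}$. Hence $\Pr[f=1]\le Nq^{2-N}$.

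Now consider $\cD_2$. The quotient of $\FF^m$ by $W_{\theta_1}+\dots+W_{\theta_w}$ has dimension at least $m-w\ell=8N$. The $N-1$ vectors $Y_{\kappa^*,j}$ with $j\ne i$ are independent and uniform, and so with probability $1-o(1)$ their images in the quotient are linearly independent. In that case the required vector $u^*$ exists. Every type in band $\kappa^*$ appears on the list, and so the test $(\kappa^*,u^*)$ satisfies both (i) and (ii) for all $j\ne i$. Thus $E_i$ holds.
\end{proof}

It remains to show that $T$ queries cannot tell $\cD_1$ from $\cD_2$. We first show that the band $\kappa^*$ is hidden, then that the column $i$ is hidden, and finally that the pointer is hidden.

\subsection{Hiding a band} \label{sec:band}

We will use Markov's inequality: if a real polynomial of degree at most $r$ is bounded in absolute value by $H$ on an interval of length $\lambda$, then its derivative is bounded there by $2r^2H/\lambda$.

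Let $\nu$ be the uniform distribution on $[N]^N$. For an integer $z\ge1$, let $\sigma_z$ be the distribution obtained by choosing a list of $z$ independent uniform types, and then letting each coordinate be an independent uniformly chosen entry of the list. The types in band $\kappa^*$ have distribution $\sigma_w$. The next lemma is a dual form of Zhandry's bound for small-range distributions~\cite{Zha12}.

\begin{lemma} \label{lem:range}
There is a signed measure $\tau$ on $[N]^N$ with $\|\tau\|_1\le1/K$ such that $\sigma_w+\tau$ and $\nu$ have the same marginal on every set of at most $r$ coordinates.
\end{lemma}
\begin{proof}
Let $\mathcal{V}$ be the space spanned by the real functions on $[N]^N$ which depend on at most $r$ coordinates, and let $h\in\mathcal{V}$ satisfy $\|h\|_\infty\le1$.

Under $\sigma_z$, a set $J$ of coordinates is partitioned according to the positions in the list that they choose. A given partition with $b$ parts has probability $z(z-1)\cdots(z-b+1)/z^{|J|}$, and given the partition, the parts get independent uniform types. This probability is a polynomial in $1/z$ of degree at most $|J|$, whose constant term is $1$ if $b=|J|$ and $0$ otherwise. It follows that $\int h\,d\sigma_z=F(1/z)$ for a polynomial $F$ of degree at most $r$ with $F(0)=\int h\,d\nu$.

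Let $z_0=2r^2$, and let $H$ be the maximum of $|F|$ on $[0,1/z_0]$. On this interval $|F'|\le2r^2z_0H$, and every point is within $1/(2z_0^2)$ of a point $1/z$ with $z\ge z_0$, at which $|F|\le1$. Thus $H\le1+H/2$. We conclude that $H\le2$ and $|F'|\le8r^4$, and so $|F(1/w)-F(0)|\le8r^4/w=1/K$.

We have shown that the functional $h\mapsto\int h\,d\nu-\int h\,d\sigma_w$ has norm at most $1/K$ on $\mathcal{V}$, with respect to the supremum norm. By the Hahn--Banach theorem it extends to all functions on $[N]^N$ without increasing the norm. The extension is integration against the required $\tau$.
\end{proof}

\begin{lemma} \label{lem:band}
If an algorithm makes at most $T+1$ queries to $X$, then its acceptance probabilities under the null and planted distributions differ by at most $7T^{-7}$.
\end{lemma}
\begin{proof}
The acceptance probability $p(X)$ has degree at most $2T+2\le3T$. Averaging it over the masked selectors gives a $[0,1]$-valued function $\bar p$ of the types. The averaging kills every character $\chi_B$ except those for which $B$ vanishes on $\Omega$. By Lemma~\ref{lem:mask}(b), $\bar p$ is therefore a sum of terms, each depending only on the types $\theta(\kappa,j)$ with $\kappa\in I$ or $j\in J$, for some sets $I,J$ of size at most $r$.

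Take $\tau$ from Lemma~\ref{lem:range}, and define
\[
 \nu_\lambda=(1-\lambda)\nu+\lambda(\sigma_w+\tau),\qquad F(\lambda)=\int\bar p\,d\nu_\lambda^{\otimes K},
\]
where the product has one factor per band. Consider a term with sets $I,J$. In a band outside $I$, the term looks only at the coordinates in $J$, on which $\nu_\lambda$ and $\nu$ have the same marginal. Hence we can replace $\nu_\lambda$ by $\nu$ in all these bands. This shows that $F$ is a polynomial of degree at most $r$.

For $\lambda\in[0,1]$ we have $|F(\lambda)|\le\|\nu_\lambda\|_1^K\le(1+1/K)^K\le e$, and so $|F'(0)|\le2er^2$. On the other hand, $F'(0)$ is the sum over all $\kappa$ of the integral of $\bar p$ against the product measure which has $\sigma_w+\tau-\nu$ in band $\kappa$ and $\nu$ in the other bands. The contribution of $\sigma_w-\nu$ to this sum is $K$ times the difference that we want to bound. The contribution of $\tau$ is at most $K\|\tau\|_1\le1$ in absolute value. Thus the difference is at most $(2er^2+1)/K\le7T^{-7}$.
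\end{proof}

\subsection{Hiding a column} \label{sec:column}

The following lemma concerns matrices $A\in\FF^{M\times N}$ of any size. Let $i\in[N]$ and $L\le\FF^M$. We say that a matrix $B$ \emph{exposes} $(i,L)$ if $e_i\in\Row(B)$ or $\Col(B)\cap L\ne0$.

\begin{lemma} \label{lem:plant}
Consider a $T$-query algorithm with Fourier distributions $\pi_t$, and let
\[
 \beta_t=\sqrt{\Pr_{B\sim\pi_t}[B\text{ exposes }(i,L)]}.
\]
Let $a\in\FF^M$. Run the algorithm on a uniform matrix, and on a matrix which is uniform subject to its $i$th column lying in $a+L^\perp$. The total variation distance between the two outputs is at most $6\sum_{t=1}^T\beta_t$.
\end{lemma}
\begin{proof}
For a vector-valued function $\Psi$ of the input, let $\|\Psi\|$ and $\|\Psi\|_*$ be its $L^2$ norms under the first and second distribution, respectively. Call $B$ \emph{good} if it does not expose $(i,L)$.

We claim that $\|\Psi\|_*=\|\Psi\|$ whenever the Fourier support of $\Psi$ lies in a translate of the set of good matrices. Under the second distribution, $\chi_B$ and $\chi_{B'}$ are orthogonal unless $B-B'=ye_i^\top$ for some $y\in L$. It therefore suffices to show that $y=0$ if $B$ and $B'$ are both good. Since $e_i\notin\Row(B)$, some $v\in\ker B$ has $v_i\ne0$, and so column $i$ of $B$ is a combination of the other columns of $B$. The same holds for $B'$, whose other columns are the same. Hence $y\in\Col(B)\cap L=0$, proving the claim.

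Let $\Pi$ be the operator which keeps only the Fourier coefficients at good matrices, and let $\bar\Pi=1-\Pi$. These commute with operators that do not depend on the input. By definition $\|\bar\Pi\Psi_t\|=\beta_t$, and $\beta_0=0$. Let $\gamma_t=\|\bar\Pi\Psi_t\|_*$, so that $\gamma_0=0$. Writing $(O\Psi)(A)=O_A\Psi(A)$, we have $\bar\Pi\Psi_t=U_t\bar\Pi O\Psi_{t-1}$, and
\[
 \bar\Pi O\Psi_{t-1}=O\bar\Pi\Psi_{t-1}-\Pi O\bar\Pi\Psi_{t-1}+\bar\Pi O\Pi\Psi_{t-1}.
\]
We bound the norm $\|\cdot\|_*$ of each of the three terms.

The first term has norm $\gamma_{t-1}$, since $O_A$ is unitary for every $A$. The second term is supported on good matrices, and so by the claim its norm is $\|\Pi O\bar\Pi\Psi_{t-1}\|\le\beta_{t-1}$. For the third term, decompose the state space as $\bigoplus_{u,v}\cH_{u,v}$ according to the contents of the query register. The component of the term in $\cH_{u,v}$ is supported on the translate of the good matrices by $uv^\top$. Applying the claim to each component,
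\[
 \|\bar\Pi O\Pi\Psi_{t-1}\|_*=\|\bar\Pi O\Pi\Psi_{t-1}\|\le\|\bar\Pi O\Psi_{t-1}\|+\|\bar\Pi O\bar\Pi\Psi_{t-1}\|\le\beta_t+\beta_{t-1}.
\]
Thus $\gamma_t\le\gamma_{t-1}+\beta_t+2\beta_{t-1}$, which gives $\gamma_T+\beta_T\le3\sum_{t=1}^T\beta_t$.

Finally, let $E$ be the projection corresponding to any set of outputs. The claim shows that $\|E\Pi\Psi_T\|_*=\|E\Pi\Psi_T\|$, and so $\|E\Psi_T\|_*$ and $\|E\Psi_T\|$ differ by at most $\gamma_T+\beta_T$. Both are at most $1$, and their squares are the probabilities of the set of outputs in the two runs.
\end{proof}

Our first application is to the payloads.

\begin{lemma} \label{lem:payload}
Consider an algorithm which makes at most $T$ queries to $(X,Y)$, and is not given $i$. The distributions of the pair $(i,\text{output})$ under $\cD_0$ and under $\cD_1$ are at total variation distance $O(T^{-5/2})$.
\end{lemma}
\begin{proof}
Let $L_i(X)=\bigoplus_\kappa W_{\kappa,i}^\perp$. Given $X$ and $i$, the block $Y$ is uniform under $\cD_0$, and uniform subject to its $i$th column lying in $L_i(X)^\perp$ under $\cD_1$. Apply Lemma~\ref{lem:plant} and average over $X$ and $i$. By concavity of the square root, the distance is at most $6\sum_{t=1}^T\sqrt{\rho_t}$, where
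\[
 \rho_t=\Pr[B\text{ exposes }(i,L_i(X))]
\]
for planted $X$, uniform $i$, and $B\sim\pi_t^X$ independent of $i$. It suffices to show that $\rho_t=O(T^{-7})$.

The quantity $\rho_t$ is the acceptance probability of an algorithm which makes $t+1$ queries to $X$: it samples $B$ using Lemma~\ref{lem:sample}, chooses $i$, and queries $Xe_i$ in order to learn $L_i(X)$. By Lemma~\ref{lem:band}, we can thus switch to the null distribution at a cost of $7T^{-7}$.

Under the null distribution, no type appears more than $T$ times in any one band, except with probability at most $KN/T!=o(T^{-7})$. Fix such an $X$, and any $B$ of rank at most $T$. We count the indices $i$ for which $B$ exposes $(i,L_i(X))$. At most $T$ indices satisfy $e_i\in\Row(B)$. For the others, let
\[
 U_\kappa=\{y_\kappa:y\in\Col(B)\text{ and }y_{\kappa'}=0\text{ for all }\kappa'<\kappa\}\le\FF^m,
\]
where $y_\kappa$ is the part of $y$ in band $\kappa$. The dimensions of these subspaces sum to $\rank B$, and so at most $T$ of them are nonzero. If $y\in\Col(B)\cap L_i(X)$ is nonzero and $\kappa$ is its first nonzero band, then $U_\kappa\cap W_{\kappa,i}^\perp\ne0$. For a given $\kappa$, this holds for at most $2\epsilon N$ indices $i$ such that $(\kappa,i)$ is masked, and by \eqref{eq:design} for at most $4Tw\cdot T$ other indices. In total, the number of indices is at most
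\[
 T+T(2\epsilon N+4T^2w)=O(T^{-7}N). \qedhere
\]
\end{proof}

Our second application is to the pointer.

\begin{lemma} \label{lem:pointer}
If an algorithm makes at most $T$ queries to $(X,Y,P)$, then its acceptance probabilities under $\cD_1$ and $\cD_2$ differ by $O(T^{-1/4})$.
\end{lemma}
\begin{proof}
Let $L_i'$ be the space of columns of $P$ which are supported on slot $i$. Fix all random choices other than $P$; they have the same distribution under $\cD_1$ and $\cD_2$. Then $P$ is uniform under $\cD_1$, and uniform subject to its $i$th column lying in a fixed coset of $(L_i')^\perp$ under $\cD_2$. By Lemma~\ref{lem:plant} and concavity, the difference is at most $6\sum_{t=1}^T\sqrt{\rho_t'}$, where
\[
 \rho'_t=\Pr[B\text{ exposes }(i,L_i')]
\]
for $(X,Y,i)$ drawn from $\cD_1$ and $B\sim\pi_t^{(X,Y)}$.

The subspaces $L_1',\dots,L_N'$ are linearly independent, and so a matrix of rank at most $T$ exposes $(i,L_i')$ for at most $2T$ indices $i$. Under $\cD_0$ the index $i$ is independent of $(X,Y)$, and so the corresponding probability is at most $2T/N$. By Lemma~\ref{lem:sample}, $B$ is the output of an algorithm which makes $t$ queries to $(X,Y)$. Lemma~\ref{lem:payload} therefore gives $\rho_t'\le2T/N+O(T^{-5/2})=O(T^{-5/2})$, and the difference is $O(T\cdot T^{-5/4})$.
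\end{proof}

\subsection{Main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The function $f$ has degree at most $3$. By Lemma~\ref{lem:values}, an algorithm which computes it with error at most $1/3$ accepts with probability at most $1/3+o(1)$ under $\cD_1$, and at least $2/3-o(1)$ under $\cD_2$. By Lemma~\ref{lem:pointer}, such an algorithm makes more than $T$ queries once $T$ is large. Since the input has $O(T^{168})$ rows and columns, for large $n$ we can take $T=\Omega(n^{1/168})$.
\end{proof}

\section{Certificate complexity} \label{sec:cert}

In this section we prove Theorem~\ref{thm:cert}. The idea is to find invalid columns such that any $t$ of them are refuted by a single test, although no $t$ row queries show that all of them are invalid.

Let $t$ be large, and put $\ell=6t$ and $N=m=12t^2$.

\begin{lemma} \label{lem:cert-data}
There are subspaces $W_1,\dots,W_N\le\FF^m$ and vectors $a_j\notin W_j$ such that:
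\begin{enumerate}[(a)]
\item Any $t+1$ of the subspaces $W_j+\langle a_j\rangle$ are linearly independent.
\item If $\dim U\le t$, then $U\cap W_j^\perp\ne0$ for at most $4t^2$ indices $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose the $W_j$ as in Lemma~\ref{lem:design}, with $T=t$, and choose the $a_j$ uniformly. Property (b) holds with probability $1-o(1)$. A set of $t+1$ indices involves $(t+1)(6t+1)$ random vectors. The probability that these are linearly dependent for some set of indices is at most $N^{t+1}q^{(t+1)(6t+1)-m}=o(1)$. If this does not happen, then (a) holds and $a_j\notin W_j$ for all $j$.
\end{proof}

Let $s=t+1+m$ and $s'=2(s+t)$. Fix a map $\phi\colon\FF^{s'}\to\FF^s$ whose restriction to every subspace of codimension at most $t$ is onto. A random map works: it misses a given value on a given subspace with probability at most $\exp(-q^{s+t})$, and there are at most $q^{ts'+s}$ such pairs.

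\paragraph{The function} A column is a triple $(h,y,p)\in\FF^{t+1}\times\FF^m\times\FF^{s'}$. It is valid in position $j$ if $h=0$ and $y\in W_j$. There is a test for each pair $(u_0,u)\in\FF^{t+1}\times\FF^m=\FF^s$. It refutes the column in position $j$ if $u_0\cdot h\ne0$, or if $u\perp W_j$ and $u\cdot y\ne0$. These tests are sound. The column points to the test $\phi(p)$. The function $f$ of this system has degree at most $3$, and its input has $O(t^2)$ rows and columns.

\begin{proof}[Proof of Theorem~\ref{thm:cert}]
Let $A$ be the matrix whose $j$th column is $(0,a_j,0)$. It has no valid column, and so $f(A)=0$. Let $U,V$ be subspaces of dimension at most $t$. We will show that they do not form a certificate for $A$, and so $C(f)>t$.

Choose a set $J$ of $\dim V$ coordinates such that the projection $V\to\FF^J$ is an isomorphism. For each $j\notin J$ there is a vector $c_j\in V^\perp$ which agrees with $e_j$ outside $J$. Let $U_0,U_1,U_2$ be the projections of $U$ to the three parts of a column. We make the following choices.
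\begin{itemize}
\item An index $i\notin J$ with $U_1\cap W_i^\perp=0$, which exists by Lemma~\ref{lem:cert-data}(b). Every linear functional on $U_1$ is then induced by an element of $W_i$, and so some $b\in W_i$ satisfies $b-a_i\perp U_1$.
\item A nonzero $h\in\FF^{t+1}$ orthogonal to $U_0$, and a vector $u_0$ with $u_0\cdot h\ne0$.
\item A vector $u$ which is orthogonal to $W_i+\langle a_i\rangle$, and satisfies $u\perp W_l$ and $u\cdot a_l=1$ for all $l\in J$. It exists by Lemma~\ref{lem:cert-data}(a).
\item A vector $p\in U_2^\perp$ with $\phi(p)=(u_0,u)$.
\end{itemize}
Let $\delta_i=(0,b-a_i,p)$, let $\delta_j=(h,0,0)$ for $j\notin J\cup\{i\}$, and define
\[
 A'=A+\sum_{j\notin J}\delta_jc_j^\top.
\]
Since $\delta_j\perp U$ and $c_j\perp V$, the matrices $A$ and $A'$ agree on all row queries in $U$ and on all column queries in $V$.

Column $i$ of $A'$ is $(0,b,p)$, which is valid and points to $(u_0,u)$. This test refutes each column $j\notin J\cup\{i\}$, whose first part is $h$. It also refutes each column $l\in J$, whose middle part is $a_l$ plus a multiple of $b-a_i$, and so has inner product $1$ with $u$. Thus $f(A')=1$.
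\end{proof}

\section{Degree 2 functions} \label{sec:deg2}

The two parts of Theorem~\ref{thm:deg2} have unrelated proofs.

\subsection{Extension fields}

Suppose that $q=p^k$, where $p$ is prime and $k\ge2$. Both row queries of a test over $\FF_p$ then fit into a single row query over $\FF_q$.

\begin{lemma} \label{lem:extension}
Let $f$ be the function of a test system over $\FF_p$. Then $f$ extends to a function $f'\colon\FF_q^{M\times N}\to\bits$ of degree at most $2$. Furthermore, $Q(f')\ge Q(f)/k$ and $C(f')\ge C(f)/k$.
\end{lemma}
\begin{proof}
Fix $\omega\in\FF_q\setminus\FF_p$. Declare a column over $\FF_q$ to be valid if its entries lie in $\FF_p$ and it is valid in the given system. Say that a test with vectors $x,y$ refutes $a$ in position $j$ if
\[
 (x+\omega y)\cdot a\in\{\alpha+\omega\beta:(\alpha,\beta)\in\Phi_j\}.
\]
For columns over $\FF_p$ this is the original notion, and so the tests remain sound. The events $E_i$ are thus still disjoint, and each is now decided by one column query and one row query. We let $f'$ be the indicator of their union.

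Let $b_1,\dots,b_k$ be a basis of $\FF_q$ over $\FF_p$. Every vector $v$ over $\FF_q$ has the form $\sum_ab_av_a$, with each $v_a$ over $\FF_p$. For a matrix $A$ over $\FF_p$, the answer $Av$ is determined by the $k$ answers $Av_a$, and similarly for row queries. This proves the bound on $C(f')$. Moreover, $\Tr(u^\top Av)=\sum_a\Tr(b_au)^\top Av_a$, where $\Tr\colon\FF_q\to\FF_p$ is applied entrywise. Hence a quantum query over $\FF_q$ is simulated by $k$ quantum queries over $\FF_p$, which proves the bound on $Q(f')$.
\end{proof}

Applying the lemma to the test systems of Sections~\ref{sec:main} and~\ref{sec:cert} over $\FF_p$ gives the first part of Theorem~\ref{thm:deg2}.

\subsection{Deterministic algorithms}

Let $S_i$ be the event that $e_i^\top A=0$ and $Ae_i=\mathbf 1-e_i$, where $\mathbf 1$ is the all-ones vector. The events $S_i$ and $S_j$ disagree on the entry $A_{ij}$, and so the indicator $f$ of $S_1\cup\dots\cup S_n$ has degree at most $2$. This is the example of~\cite{FLM} in matrix form, and a close relative of the sink function of~\cite{CMS}. Since it involves only $n$ events, $O(\log n)$ random queries compute it with high probability. The next lemma, which completes the proof of Theorem~\ref{thm:deg2}, shows that randomness is essential.

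\begin{lemma}
The function $f$ satisfies $D(f)\ge n-\log_qn$.
\end{lemma}
\begin{proof}
We describe an adversary. Let $U$ and $V$ be the spans of the row and column queries asked so far. The adversary maintains sets $I,J\subseteq[n]$ such that the projections $U\to\FF^I$ and $V\to\FF^J$ are isomorphisms, adding one element whenever the corresponding span grows. It also maintains the invariant
\[
 (Av)_i=0\quad(v\in V,\ i\notin I),\qquad\qquad(u^\top A)_j=u\cdot(\mathbf 1-e_j)\quad(u\in U,\ j\notin J).
\]
A vector $a$ is a consistent answer to a column query $v\notin V$ if and only if $u\cdot a=(u^\top A)v$ for all $u\in U$. These conditions can be met with arbitrary values of $a$ outside $I$, and so the invariant can be maintained. Row queries are handled symmetrically.

Suppose that $t<n-\log_qn$ queries have been asked, and pick $i\notin I\cup J$. Then $e_i\notin U$ and $e_i\notin V$. By the invariant, we can consistently add the answer $Ae_i=\mathbf 1-e_i$, and then the answer $e_i^\top A=0$. Hence some matrix consistent with the $t$ answers satisfies $S_i$.

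Now consider a uniformly random matrix consistent with the $t$ answers. If $e_j\notin V$ then its $j$th column is uniform on an affine space of dimension at least $n-t$, and if $e_j\notin U$ then the same holds for its $j$th row. In both cases $\Pr[S_j]\le q^{t-n}$. If $e_j\in U\cap V$, then the answers decide $S_j$, which must be false since $S_i$ is possible. Thus $\Pr[f=1]\le nq^{t-n}<1$, and the value of $f$ is not yet determined.
\end{proof}

\section{The general linear group} \label{sec:gl}

A function on $\GL_n(q)$ has degree at most $d$ if it is a linear combination of functions which depend only on $gv_1,\dots,gv_d$, where $g$ is the input. We allow row and column queries to both $g$ and $g^{-1}$.

\begin{proof}[Proof of Theorem~\ref{thm:gl}]
Let $k=\lfloor n/2\rfloor$. Given $f\colon\FF^{k\times k}\to\bits$, define $F(g)$ by applying $f$ to the top right $k\times k$ block of $g$. Multiplying this block by a vector is a function of a single product $gv$, and so $\deg F\le\deg f$.

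For $A\in\FF^{k\times k}$, let $g_A$ be the identity matrix with its top right block replaced by $A$. Then $F(g_A)=f(A)$ and $g_A^{-1}=g_{-A}$. Moreover, $u^\top g_A^{\pm1}v=u\cdot v\pm u'^\top Av'$, where $u'$ consists of the first $k$ coordinates of $u$, and $v'$ of the last $k$ coordinates of $v$. Hence a classical or quantum query to $g_A^{\pm1}$ is simulated by one query to $A$. It follows that $D(F)\ge D(f)$, $Q(F)\ge Q(f)$ and $C(F)\ge C(f)$.
\end{proof}

\section{Open questions} \label{sec:open}

\paragraph{Exponents} Can a Boolean function of constant degree have randomized query complexity or certificate complexity $n^{1-o(1)}$? Our constructions also use the probabilistic method, and it would be good to have explicit ones.

\paragraph{Degree 2 over prime fields} We do not know whether Theorems~\ref{thm:main} and~\ref{thm:cert} hold for degree $2$ when $q$ is prime. The case $q=2$ looks different, since a test consisting of one row query can then enforce only an affine condition on each column.

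\paragraph{Stronger queries} Our lower bounds concern matrix--vector queries. Suppose that a decision tree may evaluate arbitrary Boolean functions of degree $k$. Is there, for each $k$, a Boolean function of constant degree which still requires depth $n^{\Omega(1)}$?

\paragraph{Structure} All functions in this paper are sums of polynomially many decision trees of constant depth. Is every Boolean function of constant degree on the bilinear scheme an integer combination of this kind? This would be the counterpart of the Filmus--Ihringer theorem. By Theorem~\ref{thm:main}, it would not lead to an efficient query algorithm.

\end{document}
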